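\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sv}{\mathfrak{v}}
\newcommand{\se}{\mathfrak{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ess}{\Omega_{\rm ess}}
\newcommand{\res}{\Omega_{\rm res}}
\allowdisplaybreaks

\begin{document}

\title[Low Mach-number limit for mixtures]{Low Mach-number limit for fluid mixtures: ill-prepared data, sharp rates and Maxwell--Stefan diffusion}
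\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider isothermal ideal mixtures whose constituents do not all have the same specific volume, and we let the Mach-number $\eps$ tend to zero on an interval where the incompressible model has a regular solution. For a uniformly positive mobility, the densities, the velocity and the pressure of weak solutions converge strongly even for ill-prepared data with a H\"older continuous acoustic profile. The error is of order $\eps$ for such data and of order $\eps^2$ for well-prepared data, and both orders are optimal. For degenerate mobilities, including those of Maxwell--Stefan type, we show that regular ill-prepared data generate strong solutions on the whole interval, with the same error estimates. The proofs rest on the dissipation of the acoustic energy by pressure diffusion in an initial layer of duration $\eps^2$.
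\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an ideal mixture the volumes of the constituents add up. The partial mass densities $\rho_1,\ldots,\rho_N$ and the pressure $p$ are thus linked by $\sum_i\rho_i\,g_i'(p)=1$, where $g_i'(p)$ is the specific volume of the $i^{\rm th}$ pure substance. At small Mach-number $\eps$ one writes $p=1+\eps^2\pi$, and the equation of state formally becomes the constraint $\sum_i\rho_i\,\sv_i=1$ with $\sv_i=g_i'(1)$. Unless all $\sv_i$ coincide, the limit flow has variable density, its velocity is not solenoidal, and its pressure drives diffusion. See \cite{giovan}, \cite{BDD} for the modelling and \cite{BDinc} for the local well-posedness of the limit system.

For a single fluid, the limit was justified in \cite{KM} for classical solutions and in \cite{LM} for weak solutions. Initial pressure variations of order $\eps$, the so-called ill-prepared data, create fast acoustic waves. Strong convergence then needs an additional mechanism, such as dispersion \cite{FN13} or damping at the boundary \cite{DGLM}. Recent work on systems of two fluids concerns a diffuse interface model with matched densities \cite{ALN} and models with algebraic pressure closure \cite{LLZ}, \cite{LL}. There the limit velocity is solenoidal.

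The closest earlier result is due to Druet \cite[Theorem 4.3]{Dru}. He proves that weak solutions of the mixture model converge to a regular incompressible solution, the pressure converging in $L^1$. He assumes well-prepared data, a uniformly positive mobility, specific volumes that are strictly ordered at every pressure, and a free energy with growth exponent $\gamma\ge 9/5$. No rate is stated. The Maxwell--Stefan mobility degenerates when a species vanishes, and this case is left open in \cite[Remark 4.4]{Dru}. We are not aware of a later improvement.

We extend this theorem in two directions. For weak solutions, Theorem \ref{weak} admits ill-prepared data, removes the ordering of the volumes, needs only $\gamma>3/2$, and gives error estimates whose orders are optimal by Corollary \ref{sharp}. For regular data, Theorem \ref{strong} removes the uniform positivity of the mobility and so covers Maxwell--Stefan diffusion, with no \emph{a priori} hypothesis on the compressible solutions. What remains open is stated in Remark \ref{comments}.

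The reason why ill-prepared data are harmless can be guessed by multiplying the mass balances with $\sv_i$ and summing. To leading order one finds
\begin{align}\label{heuristic}
\eps^2\,\Phi\,\partial_t\pi-\divv(d\,\nabla\pi)=-\divv v+\ldots\,,
\end{align}
where $\Phi>0$ is the compressibility, and $d>0$ precisely when the $\sv_i$ are not all equal. A pressure $\pi$ of size $1/\eps$ should therefore relax in a time $\eps^2$ without oscillating, and pass only an impulse of size $\eps$ to the velocity.

We use the relative energy method \cite{FJN} and the splitting into essential and residual sets of \cite{FNbook}. The use of a corrector for ill-prepared data follows \cite{FN13}, with the wave equation replaced by the principal part of \eqref{heuristic}. From \cite[Proposition 6.9]{Dru} we take the idea of estimating the pressure on small sets by a Bogovskii test function built from the density; see \cite{FLN} for an earlier use of such functions in a relative energy argument. The variables $(\varrho,q)$ come from \cite{DDGG}, \cite{BD}. The new ingredients are the analysis of the parabolic layer, a pressure estimate that tolerates a large mean pressure, and coordinates in which maximal regularity holds uniformly in $\eps$.

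Section \ref{model} describes the model and Section \ref{results} states the results. Weak solutions are treated in Section \ref{secweak} and degenerate mobilities in Section \ref{secstrong}. Auxiliary statements are proved in the appendix.

\section{PDE description of the mixture}\label{model}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $Q_t=\Omega\times]0,t[$ and $Q=Q_T$. We use the scaling of \cite[Section 3]{Dru}, whose parameter $m$ is our $\eps^{-2}$. The densities $\rho=(\rho_1,\ldots,\rho_N)$, with sum $\varrho$, and the velocity $v$ obey
\begin{align}
\label{mass}\partial_t\rho_i+\divv(\rho_i\,v+J^i)&=0\,,\qquad J=-M(\rho)\,\nabla\mu\,,\\
\label{momentum}\partial_t(\varrho\,v)+\divv(\varrho\,v\otimes v-\bS(\nabla v))+\nabla\pi&=\varrho\,b\,.
\end{align}
Here $b\in L^\infty(Q;\R^3)$ and $\bS(\nabla v)=2\nu_1(\nabla v)_{\rm sym}+\nu_2\divv v\,\mathbb I$, with constants $\nu_1>0$ and $\nu_2\ge-2\nu_1/3$. We prescribe $v=0$ and $J^i\cdot n=0$ on $\partial\Omega$, and initial values $(\rho^0,v^0)$.

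The Gibbs energies $g=(g_1,\ldots,g_N)$ are normalised by $g(1)=0$. The constitutive equations are
\begin{align}\label{constit}
\rho\cdot g'(p)=1\,,\qquad \pi=\frac{p-1}{\eps^2}\,,\qquad \mu=\frac{g(p)}{\eps^2}+Dk(\rho)\,.
\end{align}
The first one defines $p=\hat p(\rho)$, and we put $\hat p(0)=0$. With molar masses $m_i>0$,
\begin{align*}
k(\rho)=\sum_{i=1}^N\frac{\rho_i}{m_i}\,\ln\hat x_i(\rho)\,,\qquad \hat x_i(\rho)=\frac{\rho_i/m_i}{\sum_j\rho_j/m_j}\,.
\end{align*}
Thus $\partial_ik=m_i^{-1}\ln\hat x_i$, and $D^2k(\rho)$ is positive semidefinite with kernel $\R\rho$. We have $\mu=Df^\eps(\rho)$ for the free energy
\begin{align*}
f^\eps=\eps^{-2}F+k\,,\qquad F(\rho)=\sup_{s>0}\,\{\rho\cdot g(s)-s+1\}\ge 0\,.
\end{align*}
For $\rho\neq0$ the supremum is attained at $s=\hat p(\rho)$. We call this problem (IBVP$^\eps$).

\medskip
{\bf The incompressible model.} Let $\sv=g'(1)$. A triple $(r,\pi^\infty,u)$ solves (IBVP$^\infty$) if it satisfies \eqref{mass}, \eqref{momentum} and the boundary conditions in place of $(\rho,\pi,v)$, with \eqref{constit} replaced by
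\begin{align*}
r\cdot\sv=1\,,\qquad \mu^\infty=\pi^\infty\,\sv+Dk(r)\,.
\end{align*}
We write $\varrho^\infty=\sum_ir_i$, and $(r^0,u^0)$ for the initial values. The free function of time in $\pi^\infty$ is fixed by
\begin{align}\label{normal}
\int_\Omega\Phi(r)\,\pi^\infty\,dx=0\,,\qquad\text{where }\ \Phi(r)=-r\cdot g''(1)>0\,.
\end{align}

\section{Notations, assumptions and main results}\label{results}

{\bf Notations.} We let $\R^N_+=]0,\infty[^N$ and $1^N=(1,\ldots,1)$. The orthogonal projection onto $H=\{1^N\}^\perp$ is $\cP$. The norm of $L^l(\Omega)$ is $|\cdot|_l$, the mean value over $\Omega$ is $(\cdot)_\Omega$, and $L^jX$ stands for $L^j(0,T;X)$. We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Constants may depend on $\Omega$, $T$, $b$, the material laws, the limit solution and the parameters $\alpha,K,l$ below. They do not depend on $\eps$ or on the compressible solution.

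\subsection{Assumptions}
\begin{itemize}
\item[(A)] $g_i\in C^2(]0,\infty[)$, $g_i'>0>g_i''$, $g_i'(0+)=\infty$ and $g_i'(\infty)=0$. Moreover $\cP\sv\ne0$.
\item[(G)] For some $\gamma>3/2$, we have $\varrho^\gamma\lesssim1+\hat p(\rho)\lesssim1+F(\rho)$ on $\overline{\R^N_+}$.
\item[(B)] For $\rho\in\R^N_+$, the matrix $M(\rho)$ is symmetric, positive definite on $H$, and $M(\rho)1^N=0$.
\item[(B$'$)] $M$ is Lipschitz continuous on $\overline{\R^N_+}$, and $M(\rho)\xi\cdot\xi\ge\lambda_0|\cP\xi|^2$ with a constant $\lambda_0>0$.
\item[(C)] (IBVP$^\infty$) has a solution with $r,\pi^\infty\in W^{1,\infty}(Q)$, $\min_i\inf_Qr_i>0$, $u\in L^\infty W^{1,\infty}$ and $\partial_tu\in L^2L^6$.
\end{itemize}
All five follow from the hypotheses of \cite[Theorem 4.3]{Dru}. Only (G) needs a comment. For large $p$, the condition (A5) of that paper gives $g_i'(p)\gtrsim p^{-1/\gamma}$, hence $\varrho^\gamma\lesssim p$. It also gives $F\ge c\,p-C\varrho$ with $c>0$.

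\subsection{Solution concepts}
A \emph{weak solution} to (IBVP$^\eps$) consists of $\rho\in L^\infty L^\gamma$ with nonnegative components, $v\in L^2W_0^{1,2}$ and $q\in L^2W^{1,2}(\Omega;H)$ with the following properties.
\begin{enumerate}[(a)]
\item Almost everywhere in $\{\varrho>0\}$, all $\rho_i$ are positive and $q=\cP\mu$.
\item The fields $\rho$ and $\varrho v$ are weakly continuous in time. With $J=-M(\rho)\nabla q$, the equations \eqref{mass}, \eqref{momentum} and their initial and boundary conditions hold in the weak sense.
\item For smooth $L$ with $L'$ of compact support,
\begin{align}\label{renorm}
\partial_tL(\varrho)+\divv(L(\varrho)\,v)=(L(\varrho)-\varrho L'(\varrho))\divv v
\end{align}
holds weakly, with initial value $L(\varrho^0)$ and test functions smooth up to $\partial\Omega$.
\item For almost all $t$,
\begin{align}\label{energy}
\int_\Omega\frac\varrho2|v|^2+f^\eps(\rho)\,dx\,\Big|_0^t+\int_{Q_t}\bS(\nabla v):\nabla v+M(\rho)\nabla q:\nabla q\le\int_{Q_t}\varrho\,b\cdot v\,.
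\end{align}
\end{enumerate}
These are the solutions used in \cite[Section 6]{Dru}. For their existence when $\gamma\ge9/5$, see \cite{DDGG} and \cite[Appendices C, D]{Dru}.

A \emph{strong solution}, with exponent $l>3$, has $\rho\in W^{1,l}(Q)\cap C(\overline Q;\R^N_+)$, while $v$ and $q=\cP\mu$ belong to $W^{2,1}_l(Q)=L^lW^{2,l}\cap W^{1,l}(0,T;L^l)$.

\subsection{Convergence results}
For $r\in\R^N_+$ and $s>0$ we introduce the nonnegative quantities
\begin{align*}
k(\rho|r)=k(\rho)-Dk(r)\cdot\rho\,,\qquad F(\rho|s)=F(\rho)-\rho\cdot g(s)+s-1\,.
\end{align*}
The first compares the compositions of $\rho$ and $r$. The second compares the pressure $\hat p(\rho)$ with $s$. Given a positive function $s^0$ on $\Omega$, we put
\begin{align*}
\cE_0=\int_\Omega\frac{\varrho^0}{2}|v^0-u^0|^2+k(\rho^0|r^0)+\eps^{-2}F(\rho^0|s^0)\,dx\,.
\end{align*}
The mean of the data defines the constants $p_*=\hat p((\rho^0)_\Omega)$ and $\pi_*=\eps^{-2}(p_*-1)$.

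\begin{theo}\label{weak}
Assume {\rm (A), (G), (B), (B$'$), (C)} and one of the following:
\begin{enumerate}[\rm (I)]
\item $s^0=1$. In this case let $\kappa=\eps$.
\item $\Omega$ is of class $C^2$, $g\in C^3$, and $|s^0-1|_{C^\alpha(\overline\Omega)}\le K\eps$ for fixed $\alpha\in]0,1[$ and $K>0$. In this case let $\kappa=|s^0-1|_{C^\alpha(\overline\Omega)}+\eps^2$.
\end{enumerate}
There are $C,\delta_*>0$ such that, if $\delta:=\cE_0^{1/2}+\kappa\le\delta_*$, every weak solution to {\rm (IBVP$^\eps$)} satisfies
\begin{align}\begin{split}\label{main}
\|\rho-r\|_{L^\infty L^{\min\{\gamma,2\}}}+\|\sqrt\varrho\,(v-u)\|_{L^\infty L^2}+\|v-u\|_{L^2W^{1,2}}&\le C\,\delta\,,\\
\|\pi-\pi_*-\beta-\pi^\infty\|_{L^1(Q)}&\le C\,\delta\,.
\end{split}\end{align}
In case {\rm (I)}, $\beta$ is a function of time with $\|\beta\|_{L^1(0,T)}\le C$. In case {\rm (II)}, $\beta=0$.
\end{theo}

The second theorem requires neither (B$'$) nor (G).

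\begin{theo}\label{strong}
Assume {\rm (A), (B), (C)}, with $\Omega$ of class $C^3$, $g\in C^3$ and $M\in C^2(\R^N_+)$. Fix $l\in]3,\infty[$, $\alpha\in]0,1[$ and $K>0$. There are $C,\delta_*>0$ with the following property. Let $\rho^0$ be positive, let $v^0=0$ and $\partial_n\cP Df^\eps(\rho^0)=0$ on $\partial\Omega$, and suppose that
\begin{gather}
\label{databound}|\rho^0|_{W^{2,l}}+|v^0|_{W^{2,l}}+\eps^{-1}|\hat p(\rho^0)-1|_{W^{2,l}}\le K\,,\\
\nonumber\delta:=|\rho^0-r^0|_2+|v^0-u^0|_2+|\hat p(\rho^0)-1|_{C^\alpha(\overline\Omega)}+\eps^2\le\delta_*\,.
\end{gather}
Then {\rm (IBVP$^\eps$)} has a unique strong solution on the whole of $]0,T[$. It satisfies \eqref{main} with $\beta=0$, and
\begin{align}\label{unif}
\|\rho-r\|_{L^\infty(Q)}+\|v-u\|_{L^\infty(Q)}\le C\,\delta^{\frac{2l-6}{5l-6}}\,.
\end{align}
\end{theo}

\begin{coro}\label{sharp}
In the situation of either theorem, the following lower bounds hold with some $c>0$ as soon as $\delta$ is small enough.
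\begin{enumerate}[\rm (i)]
\item If $\nabla\pi^\infty\not\equiv0$, then $\|\rho-r\|_{L^1(Q)}\ge c\,\eps^2$.
\item Let $P^0\in C^\alpha(\overline\Omega)$ be fixed and not constant. Suppose that $s^0=1+\eps P^0$ in case {\rm (II)}, or that $\hat p(\rho^0)=1+\eps P^0$ in Theorem \ref{strong}. Then, for every function $\beta$ of time,
\begin{align*}
\|\pi-\beta-\pi^\infty\|_{L^1(Q)}\ge c\,\eps\,,\qquad \|\pi-\beta-\pi^\infty\|_{L^2L^1}\ge c\,.
\end{align*}
\end{enumerate}
\end{coro}

\begin{rem}\label{comments}\rm
\begin{enumerate}[(i)]
\item Case (I) contains the convergence statements of \cite[Theorem 4.3]{Dru}. There $v^0=u^0$, $\rho^0\to r^0$ in $L^1$ and $|\hat p(\rho^0)-1|_2=o(\eps)$. This gives $\cE_0\to0$, since $k$ is continuous with linear growth and $F\lesssim|\hat p-1|^2$. For the last bound use Lemma \ref{coercive} near $p=1$, $F\le1$ for $p<1$, and $F\le(\rho\cdot\sv)(p-1)$ for $p>1$. The shift $\pi_*+\beta$ is bounded in $L^1(0,T)$ exactly when $(\rho^0\cdot\sv-1)_\Omega=O(\eps^2)$. A condition of this kind is used in \cite[Lemma D.3]{Dru}.
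\item Let $\rho^0=r^0+\eps^j\rho^1$ and $v^0=u^0+\eps^jv^1$ with $\rho^1\in C^\alpha$, $v^1\in L^2$ and $j\in\{1,2\}$. Case (II) with $s^0=\hat p(\rho^0)$ gives $\delta\lesssim\eps^j$. For $j=1$ the data are ill-prepared, and their acoustic energy $\eps^{-2}\int F(\rho^0)$ need not be small. By Corollary \ref{sharp}, neither order can be improved, and for ill-prepared data the pressure in general does not converge in $L^2(Q)$.
\item For degenerate mobilities we treat the strong solutions issued from data satisfying \eqref{databound}. We do not prove convergence of arbitrary weak solutions in that case. Nor do we treat acoustic profiles that are merely square integrable. As in \cite[Theorem 4.3]{Dru}, the regularity (C) of the limit is a hypothesis.
\end{enumerate}
\end{rem}

\section{Convergence for weak solutions}\label{secweak}

We prove Theorem \ref{weak}. In both cases $\eps^2\le\kappa\lesssim\eps$, so $\eps$ and $\kappa$ are small with $\delta_*$. In this section $D_t=\partial_t+u\cdot\nabla$.

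\subsection{The comparison pressure}
We compare $p$ with a function
\begin{align*}
s=\bar s+\eps^2\pi^\infty+\sigma\,.
\end{align*}
In case (I) we take $\bar s=1$ and $\sigma=0$, and we put $\omega=0$. In case (II) we let $\Phi_0=\Phi(r^0)$, $\mathfrak m=M(r^0)\sv$ and $d=\sv\cdot\mathfrak m$. These functions are Lipschitz continuous, and $d\gtrsim1$ because $\cP\sv\ne0$. We take $\bar s=(\Phi_0s^0)_\Omega/(\Phi_0)_\Omega$ and solve
\begin{align}\label{layer}
\Phi_0\,\partial_\tau\hat\sigma=\divv(d\,\nabla\hat\sigma)\,,\qquad\partial_n\hat\sigma=0\,,\qquad\hat\sigma(0)=s^0-\bar s-\eps^2\pi^\infty(0)\,.
\end{align}
By \eqref{normal} we have $(\Phi_0\hat\sigma(0))_\Omega=0$, and $|\hat\sigma(0)|_{C^\alpha}\lesssim\kappa$. Put $\tau=t/\eps^2$ and $\sigma(t)=\hat\sigma(\tau+\tau_0)$. The small shift $\tau_0>0$ only serves to make $\sigma$ Lipschitz continuous on $\overline Q$, and no constant depends on it. With $\vartheta,\lambda$ from Lemma \ref{heat}, let $\omega(t)=\eps^{-2}\tau^{\vartheta-1}\exp(-\lambda\tau/2)$. That lemma gives $\int_0^\infty\omega\,dt\lesssim1$ and
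\begin{align}\begin{split}\label{sigma}
|s-1|+\tau|\nabla\sigma|\lesssim\kappa\,,\qquad&|\nabla\sigma|^2\lesssim\kappa^2\eps^2\omega\,,\\
|\partial_t\sigma|\lesssim\kappa\,\omega\,,\qquad&|\sigma|+|\nabla\sigma|+t|\partial_t\sigma|\lesssim\kappa\,\eps^2\omega\,.
\end{split}\end{align}
These bounds are trivially true in case (I). We further define
\begin{align*}
\Pi=\frac{s-1}{\eps^2}\,,\qquad\psi=\frac{g(s)}{\eps^2}+Dk(r)\,,\qquad Z=\nabla(\psi-\mu^\infty)=\eps^{-2}\,\sv\otimes\nabla\sigma+(g'(s)-\sv)\otimes\nabla\Pi\,.
\end{align*}
From \eqref{sigma} and $\kappa\lesssim\eps$ we obtain
\begin{align}\label{psi}
|\nabla\Pi|^2+|\nabla\psi|^2+\eps\,|D_t\Pi|\lesssim1+\omega\,,\qquad|Z|\lesssim\kappa\,(1+\omega)\,.
\end{align}

\subsection{Relative energy inequality}
We abbreviate
\begin{gather*}
V=v-u\,,\qquad w=q-\cP\psi\,,\qquad\theta=\pi-\Pi=\eps^{-2}(p-s)\,,\qquad e=k(\rho|r)+\eps^{-2}F(\rho|s)\,,\\
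\cE=\int_\Omega\frac\varrho2|V|^2+e\,dx\,,\qquad\cD=\int_\Omega\bS(\nabla V):\nabla V+M(\rho)\nabla w:\nabla w\,dx\,.
\end{gather*}
Korn's inequality and (B$'$) give $|V|_{W^{1,2}}^2+|\nabla w|_2^2\lesssim\cD$. Let $a=D_tu-b$ and $\eta=D_tr+r\divv u$. The field $\eta$ is bounded, and
\begin{align}\label{eta}
\eta\cdot1^N=0\,,\qquad\eta\cdot\sv=\divv u\,,\qquad\int_\Omega\eta\,dx=0\,.
\end{align}

\begin{prop}\label{relen}
For almost all $t$, we have $\cE(t)+\int_0^t\cD\le\cE(0)+\sum_{i=1}^4\int_0^t\cR^i$, where
\begin{align*}
\cR^1&=-\int_\Omega\Big((\varrho-\varrho^\infty)\,a+\varrho\,(V\cdot\nabla)u+\sum_i(\rho_i-r_i)\nabla\mu_i^\infty+\sum_i\rho_iZ_i\Big)\cdot V\,dx\,,\\
\cR^2&=-\int_\Omega(M(\rho)-M(r))\nabla\psi:\nabla w\,dx\,,\\
\cR^3&=\int_\Omega\eta\cdot\big(w-\theta\,g'(s)-D^2k(r)\rho\big)\,dx\,,\\
\cR^4&=\int_\Omega\theta\,\eta\cdot(g'(s)-\sv)-(\rho\cdot g'(s)-1)\,D_t\Pi-M(r)Z:\nabla w\,dx\,.
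\end{align*}
\end{prop}
The proof is in Appendix \ref{apprel}. For fixed $\eps$, each $\cR^i$ belongs to $L^1(0,T)$.

\medskip
{\bf Splitting of the domain.} Since $r\cdot\sv=1$, the $r_i$ are bounded away from zero and $\cP\sv\ne0$, we can choose numbers
\begin{align*}
\frac1{\max\sv}<\varrho_1<\varrho_2<\inf_Q\varrho^\infty\le\sup_Q\varrho^\infty<\varrho_3<\varrho_4<\frac1{\min\sv}\,.
\end{align*}
Fix a smooth $L$ with $|L|\le1$, equal to $-1$ on $[0,\varrho_1]$, to $0$ on $[\varrho_2,\varrho_3]$, and to $1$ on $[\varrho_4,\infty[$. At each time, define
\begin{gather*}
\ess=\{|p-1|\le h_0\}\,,\qquad\res=\Omega\setminus\ess\,,\\
G=\ess\cap\{|\hat x(\rho)-\hat x(r)|\le h_0\}\,,\qquad B=\Omega\setminus G\,.
\end{gather*}
By Lemma \ref{coercive}(i), we can fix $h_0$ so small that $\varrho_2<\varrho<\varrho_3$ and $|\rho-r|\le\frac12\min_ir_i$ on $G$, and that
\begin{align}\label{hzero}
|\rho\cdot\sv-1|\le\tfrac12\min\{1-\varrho_4\min\sv,\ \varrho_1\max\sv-1\}\quad\text{on }\ess\,.
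\end{align}
The same lemma shows that
\begin{align}\begin{split}\label{pointwise}
|p-s|\lesssim\eps\sqrt e\,,\quad|\hat x(\rho)-\hat x(r)|\lesssim\sqrt e\,,\quad|\rho-r|\lesssim\sqrt e+\kappa\quad&\text{on }\ess\,,\\
1+p+\varrho^\gamma\lesssim\eps^2e\,,\quad|\theta|\lesssim e\quad&\text{on }\res\,.
\end{split}\end{align}
In particular, $e\gtrsim1$ on $B$, and $\eps|\theta|\lesssim\sqrt e+e$ everywhere.

Let $\hE=\cE+\kappa^2$. Then $\hE(0)\lesssim\delta^2$. In case (I) this follows from Lemma \ref{coercive}, which gives $F(\rho|s)\lesssim F(\rho)+|s-1|^2$. In case (II) it holds for small $\tau_0$, since $s(0)\to s^0$ uniformly as $\tau_0\to0$.

Until Section \ref{gronwall} we work on an interval $[0,t_1[$ where $\hE\le E_*$, at time zero and almost everywhere. The small number $E_*\le1$ is fixed later, and the constants do not depend on it. By \eqref{pointwise},
\begin{align}\label{integral}
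|B|+\int_{\res}(1+\varrho^\gamma)\,dx\lesssim\cE\,,\qquad|\rho-r|_{\min\{\gamma,2\}}\lesssim\hE^{1/2}\,,\qquad|\varrho|_\gamma\lesssim1\,.
\end{align}
We may thus assume that $|G|\ge|\Omega|/2$. Error terms will be compared with
\begin{align*}
\cG=\Lambda\,\hE+(\Lambda\,\hE\,\cD)^{1/2}\,,\qquad\text{where }\ \Lambda=1+\omega+|a|_6^2\,,\quad\int_0^T\Lambda\,dt\lesssim1\,.
\end{align*}

\subsection{Estimates for the pressure-field}
Let $\bar\theta(t)$ be the mean value of $\theta$ over $G$, and put
\begin{align*}
\varpi=\theta-\bar\theta\,,\qquad z=w-\bar\theta\,\cP\sv\,,\qquad\mathcal I=\int_B|\varpi|\,dx\,.
\end{align*}
On $\ess$, Taylor's formula, \eqref{pointwise} and $\kappa\lesssim\eps$ give
\begin{align}\label{taylor}
|\eps^{-2}(g(p)-g(s))-\theta\,\sv|\lesssim|\theta|\,(|p-s|+\kappa)\lesssim e+\sqrt e\,.
\end{align}
On $G$ we also have $|Dk(\rho)-Dk(r)|\lesssim\sqrt e$. Hence
\begin{align}\label{good}
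|w-\theta\,\cP\sv|=|z-\varpi\,\cP\sv|\lesssim e+\sqrt e\quad\text{on }G\,.
\end{align}

\begin{lemma}\label{sign}
We have $\eps|\bar\theta|\lesssim\cE^{1/2}$ and $|z|_2+\int_G|\varpi|\,dx\lesssim\cE^{1/2}+\cD^{1/2}$. Moreover,
\begin{align}\label{signineq}
|\varpi|\le\varpi\,L(\varrho)+C\,(e+|z|)\quad\text{on }B\,.
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{pointwise}. By \eqref{good}, the mean of $z$ over $G$ is $O(\cE^{1/2})$. As $\nabla z=\nabla w$ and $|G|\ge|\Omega|/2$, the Poincar\'e inequality on $\Omega$ bounds $|z|_2$. Then \eqref{good} and $\cP\sv\neq0$ bound $\int_G|\varpi|$.

On $\res$ we have $e\gtrsim\eps^{-2}$. Thus $|\varpi|\lesssim e$ there, and \eqref{signineq} holds. On $B\cap\ess$, \eqref{taylor} and $e\gtrsim1$ give, for all $i,j$,
\begin{align*}
z_i-z_j=(\sv_i-\sv_j)\,\varpi+m_i^{-1}\ln\hat x_i(\rho)-m_j^{-1}\ln\hat x_j(\rho)+O(e)\,.
\end{align*}
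Since $\ln\hat x_j\le0$, it follows that
\begin{align}\label{onesided}
(\sv_i-\sv_j)\,\varpi\le C(e+|z|)\quad\text{for all }j,\ \text{ whenever }\hat x_i(\rho)\gtrsim1\,.
\end{align}
If $\varrho\le\varrho_4$, then $\sum_i\rho_i(\sv_i-\min\sv)\gtrsim1$ by \eqref{hzero}. So some $i$ with $\sv_i>\min\sv$ has $\hat x_i\gtrsim1$. Choosing $\sv_j=\min\sv$ in \eqref{onesided}, we get $\varpi\le C(e+|z|)$. If $\varrho\ge\varrho_1$, then $\sum_i\rho_i(\max\sv-\sv_i)\gtrsim1$, and the choice $\sv_j=\max\sv$ gives $-\varpi\le C(e+|z|)$. For $\varrho_1\le\varrho\le\varrho_4$ both bounds apply. For $\varrho<\varrho_1$ we have $|\varpi|-\varpi L=2\varpi^+$, and for $\varrho>\varrho_4$ we have $|\varpi|-\varpi L=2\varpi^-$. This proves \eqref{signineq}.
\end{proof}

We use the Bogovskii operator $\mathcal B$ of the Lipschitz domain $\Omega$; see \cite[Theorem 11.17]{FNbook} and \cite{GHH}. It is a linear right inverse of the divergence. For $1<l<\infty$ it is bounded from the functions in $L^l$ of mean zero to $W^{1,l}_0$, and from the elements of $(W^{1,l'})^*$ that vanish on constants to $L^l$.

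\begin{prop}\label{pressure}
There is $\vartheta_1>0$ such that, for small $E_*$ and almost all $t<t_1$,
\begin{align*}
\int_0^t\mathcal I\lesssim\cE(0)+\cE(t)^{1+\vartheta_1}+\int_0^t\cG\,.
\end{align*}
\end{prop}
\begin{proof}
Write $L$ for $L(\varrho)$, and let $\varphi=\mathcal B[L-(L)_\Omega]$. Both $L$ and $L-\varrho L'$ are bounded and vanish on $G$. Hence \eqref{integral} and \eqref{renorm} give
\begin{align}\label{bog}
|\varphi|_{W^{1,l}}\lesssim\cE^{1/l}\quad(1<l<\infty)\,,\qquad|\partial_t\varphi|_l\lesssim\cD^{1/2}+\cE^{1/l}\quad(2\le l\le6)\,.
\end{align}
For the second bound we used $|\partial_t\varphi|_l\lesssim|Lv|_l+|(L-\varrho L')\divv v|_2$ and $v=V+u$.

By Lemma \ref{sign},
\begin{align*}
\mathcal I\le\int_\Omega\theta\divv\varphi\,dx+(L)_\Omega\int_\Omega\varpi\,dx+C\,\cG\,.
\end{align*}
The second term on the right is at most $C\cE\,(\mathcal I+\cE^{1/2}+\cD^{1/2})$. Moreover $\theta=\pi-\pi^\infty-\eps^{-2}\sigma$ up to a constant, and $\eps^{-2}\int|\sigma\divv\varphi|\lesssim\omega\,\cE$. For small $E_*$ we conclude that
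\begin{align}\label{Ibound}
\frac12\,\mathcal I\le\int_\Omega(\pi-\pi^\infty)\divv\varphi\,dx+C\,\cG\,.
\end{align}
We test both momentum equations with $\varphi$, and the continuity equation with $u\cdot\varphi$. This is permitted by Appendix \ref{apprel}, and yields
\begin{align*}
\int_{Q_t}(\pi-\pi^\infty)\divv\varphi={}&\int_\Omega\varrho\,V\cdot\varphi\,dx\,\Big|_0^t+\int_{Q_t}\bS(\nabla V):\nabla\varphi-\varrho\,V\cdot\big(D_t\varphi+(V\cdot\nabla)\varphi\big)\\
&+\int_{Q_t}\big((\varrho-\varrho^\infty)\,a+\varrho\,(V\cdot\nabla)u\big)\cdot\varphi\,.
\end{align*}
Let $\gamma'=\gamma/(\gamma-1)$. Since $\gamma>3/2$, we have $2\gamma'<6$, and $1/l_1:=1/3-1/(2\gamma)>0$. By \eqref{integral}, \eqref{bog} and H\"older's inequality,
\begin{align*}
\int_\Omega|\bS(\nabla V)|\,|\nabla\varphi|&\lesssim\cD^{1/2}\cE^{1/2}\,,\\
\int_\Omega\varrho|V|\,|D_t\varphi|&\lesssim\cE^{1/2}\big(|D_t\varphi|_2+\cE^{1/(2\gamma)}|D_t\varphi|_{2\gamma'}\big)\lesssim\cE^{1/2}\cD^{1/2}+\cE\,,\\
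\int_\Omega\varrho|V|^2|\nabla\varphi|&\lesssim\cE^{1/2}\,|\varrho|_\gamma^{1/2}\,|V|_6\,|\nabla\varphi|_{l_1}\lesssim\cE^{1/2}\cD^{1/2}\,,\\
\int_\Omega\big(|\varrho-\varrho^\infty|\,|a|+\varrho|V|\big)|\varphi|&\lesssim\big(|\rho-r|_{3/2}\,|a|_6+\cE^{1/2}\big)\,|\varphi|_6\lesssim\Lambda\,\hE\,.
\end{align*}
In the second line we split $\Omega$ into $\ess$ and $\res$. Finally, choose $l_0\in]1,2[$ with $W^{1,l_0}\subset L^{2\gamma'}$. Then
\begin{align*}
\int_\Omega\varrho|V|\,|\varphi|\,dx\lesssim\cE^{1/2}\,|\varphi|_{2\gamma'}\lesssim\cE^{1/2+1/l_0}\,.
\end{align*}
Integration of \eqref{Ibound} gives the claim with $\vartheta_1=1/l_0-1/2$.
\end{proof}

\subsection{Estimates for the remainders}
We show that
\begin{align}\label{rem}
|\cR^1|+|\cR^2|+|\cR^3|+|\cR^4|\lesssim\cG+\mathcal I\,.
\end{align}

{\bf Estimate of $\cR^1$.} By \eqref{psi} and \eqref{integral},
\begin{align*}
|\cR^1|\lesssim|\rho-r|_{3/2}\,(1+|a|_6)\,|V|_6+\cE+\kappa\,(1+\omega)\,\cE^{1/2}\lesssim\cG\,.
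\end{align*}

{\bf Estimate of $\cR^2$.} On $\ess$ we have $|M(\rho)-M(r)|\lesssim\sqrt e+\kappa$. On $\res$ we use $|M(\rho)|\lesssim1+\varrho\lesssim e$, the Cauchy--Schwarz inequality for $M(\rho)$, and (B$'$). They bound the integrand there by $C\sqrt e\,|\nabla\psi|\,(M(\rho)\nabla w:\nabla w)^{1/2}$. Thus $|\cR^2|\lesssim\cG$ by \eqref{psi}.

\medskip
{\bf Estimate of $\cR^3$.} On $G$ we have $\eta\cdot w=\eta\cdot(\mu-\psi)$. Since $D^2k(r)r=0$, Taylor's formula bounds the integrand by $C(\eps^{-2}|p-s|^2+|\rho-r|^2)\lesssim e+\kappa^2$. On $B$ the integrand is bounded by a multiple of
\begin{align*}
|z-\varpi\,\cP\sv|+\kappa|\theta|+\varrho\lesssim|z|+|\varpi|+e\,.
\end{align*}
As $\int_B|z|\le|B|^{1/2}|z|_2\lesssim\cG$, we get $|\cR^3|\lesssim\cG+\mathcal I$.

\medskip
{\bf Estimate of $\cR^4$ in case (I).} Here $|g'(s)-\sv|+|Z|\lesssim\eps^2$ and $|D_t\Pi|\lesssim1$. By \eqref{pointwise} and $\rho\cdot g'(p)=1$, we have $\eps^2|\theta|+|\rho\cdot g'(s)-1|\lesssim\eps\,(\sqrt e+e)$. Since $\kappa=\eps$, it follows that $|\cR^4|\lesssim\cG$.

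\medskip
{\bf Estimate of $\cR^4$ in case (II).} We define
\begin{align*}
\mathcal N=\rho\cdot g'(s)-1+(p-s)\,r\cdot g''(s)\,,\qquad\Xi[s]=-\eta\cdot(g'(s)-\sv)-r\cdot g''(s)\,D_ts\,.
\end{align*}
Then $\cR^4=-\int_\Omega\mathcal N\,D_t\Pi+\theta\,\Xi[s]+M(r)Z:\nabla w\,dx$.

\emph{The quadratic term.} On $\ess$, the equation of state gives
\begin{align*}
\mathcal N=(p-s)\,(r-\rho)\cdot g''(s)+O(|p-s|^2)\,.
\end{align*}
On $\res$ we have $|\mathcal N|\lesssim\eps^2e$. Hence $|\mathcal N|\lesssim\eps\,(e+\kappa^2)$, and $\int|\mathcal N D_t\Pi|\lesssim\cG$ by \eqref{psi}.

\emph{The part outside the layer.} Let $\tilde s=\bar s+\eps^2\pi^\infty$. Then $|\Xi[\tilde s]|\lesssim\kappa$. The integral of $\Xi[\tilde s]$ is much smaller. Indeed, \eqref{eta} allows us to replace $\sv$ by the constant $g'(\bar s)$ under the integral, so that \eqref{normal} gives
\begin{align*}
\int_\Omega\Xi[\tilde s]\,dx&=-\eps^2\int_\Omega g''(1)\cdot(\eta\,\pi^\infty+r\,D_t\pi^\infty)\,dx+O(\eps^2\kappa)\\
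&=\eps^2\,\frac{d}{dt}\int_\Omega\Phi(r)\,\pi^\infty\,dx+O(\eps^2\kappa)=O(\eps^2\kappa)\,.
\end{align*}
By Lemma \ref{sign}, we obtain $|\int\theta\,\Xi[\tilde s]|\lesssim\kappa|\varpi|_1+\eps^2\kappa|\bar\theta|\lesssim\cG+\mathcal I$.

\emph{Freezing the coefficients in the layer.} We have $|r-r^0|\lesssim t$. From \eqref{sigma} and \eqref{psi} it follows that
\begin{align*}
|\Xi[s]-\Xi[\tilde s]-\Phi_0\,\partial_t\sigma|&\lesssim|\sigma|+|\nabla\sigma|+(\kappa+t)|\partial_t\sigma|\lesssim\eps\,\kappa\,\omega\,,\\
|M(r)Z-\eps^{-2}\,\mathfrak m\otimes\nabla\sigma|&\lesssim\tau|\nabla\sigma|+\kappa|\nabla\Pi|\lesssim\kappa\,(1+\omega)^{1/2}\,.
\end{align*}
Since $\eps|\theta|\lesssim\sqrt e+e$, both differences contribute $O(\cG)$ to $\cR^4$. We are left with
\begin{align*}
\cR^*=-\int_\Omega\theta\,\Phi_0\,\partial_t\sigma+\eps^{-2}\,\mathfrak m\otimes\nabla\sigma:\nabla w\,dx\,.
\end{align*}

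\emph{The cancellation.} By \eqref{layer}, the field $\mathfrak h$ with components
\begin{align*}
\mathfrak h_i=\eps^{-2}\divv(\mathfrak m_i\nabla\sigma)=\frac{\mathfrak m_i}{d}\,\Phi_0\,\partial_t\sigma+\eps^{-2}\,d\,\nabla\frac{\mathfrak m_i}{d}\cdot\nabla\sigma
\end{align*}
satisfies $\mathfrak h\cdot\cP\sv=\mathfrak h\cdot\sv=\Phi_0\partial_t\sigma$ and $|\mathfrak h|\lesssim\kappa\,\omega$. Let $w^\flat$ be the pointwise projection of $w$ onto the closed ball of radius $1/\eps$ in $H$. Integrating by parts in the term containing $w^\flat$ only, we find
\begin{align*}
\cR^*=\int_\Omega\mathfrak h\cdot(w^\flat-\theta\,\cP\sv)\,dx-\eps^{-2}\int_\Omega\mathfrak m\otimes\nabla\sigma:\nabla(w-w^\flat)\,dx\,.
\end{align*}
Let $B'=B\cup\{|w|>1/\eps\}$. By \eqref{good}, $\eps|w|\lesssim\sqrt e+e$ on $G$. Hence $e\gtrsim1$ on $B'$, and $|B'|\lesssim\cE$. The first integrand is $O(\kappa\,\omega\,(\sqrt e+e))$ outside $B'$, by \eqref{good}. On $B'$ it is $O(\kappa\,\omega\,e/\eps)=O(\omega\,e)$. The second integrand vanishes outside $B'$, and $\eps^{-2}|\nabla\sigma|\lesssim\omega^{1/2}$. Therefore
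\begin{align*}
|\cR^*|\lesssim\omega\,\hE+(\omega\,|B'|\,\cD)^{1/2}\lesssim\cG\,.
\end{align*}
This completes the proof of \eqref{rem}.

\subsection{The convergence argument}\label{gronwall}
\begin{proof}[Proof of Theorem \ref{weak}]
The function $Y(t)=\hE(0)+\sum_i\int_0^t|\cR^i|$ is continuous. By Proposition \ref{relen}, $\hE(t)+\int_0^t\cD\le Y(t)$ for almost all $t$. For small $\delta_*$ we have $Y(0)<E_*$. Let $t_1\le T$ be maximal with $Y\le E_*$ on $[0,t_1]$. By \eqref{rem}, Proposition \ref{pressure} and Young's inequality,
\begin{align*}
Y(t)\le C\delta^2+\Big(CE_*^{\vartheta_1}+\frac14\Big)\,Y(t)+C\int_0^t\Lambda\,Y\qquad\text{on }[0,t_1]\,.
\end{align*}
We fix $E_*$ so that $CE_*^{\vartheta_1}\le1/4$. Gronwall's lemma gives $Y\lesssim\delta^2$ on $[0,t_1]$, and so $t_1=T$ if $\delta_*$ is small. With Lemma \ref{sign} and Proposition \ref{pressure}, we have shown that
\begin{align}\label{final}
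\|\hE\|_{L^\infty(0,T)}+\int_0^T\cD\,dt\lesssim\delta^2\,,\qquad\|\varpi\|_{L^1(Q)}\lesssim\delta\,.
\end{align}
The first line of \eqref{main} now follows from \eqref{integral}. For the second, write
\begin{align}\label{decomp}
\pi-\pi_*=\pi^\infty+\varpi+\eps^{-2}\sigma+\beta\,,\qquad\beta=\bar\theta+\eps^{-2}(\bar s-p_*)\,.
\end{align}
By \eqref{sigma}, $\|\eps^{-2}\sigma\|_{L^1(Q)}\lesssim\kappa$. It remains to estimate $\beta$.

Since $\hat p((r^0)_\Omega)=1$, we have $|p_*-1|\lesssim|\rho^0-r^0|_1\lesssim\delta$. The mass of each species is conserved, so $\int_\Omega(\rho\cdot g'(p_*)-1)\,dx=0$ at all times. On $\res$ this integrand is $O(\eps^2e)$. On $\ess$ it equals $\eps^2\Phi^\eps\,(\pi-\pi_*)$, where
\begin{align*}
\Phi^\eps=-\int_0^1\rho\cdot g''(p_*+y\,(p-p_*))\,dy\simeq1\,.
\end{align*}
Consequently,
\begin{align}\label{meanpressure}
\Big|\int_{\ess}\Phi^\eps\,(\pi-\pi_*)\,dx\Big|\lesssim\cE\,.
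\end{align}
Inserting \eqref{decomp}, we get
\begin{align*}
|\beta|\lesssim\cE+|\varpi|_1+\kappa\,\omega+\Big|\int_{\ess}\Phi^\eps\,\pi^\infty\,dx\Big|\,.
\end{align*}
The last term is bounded, which settles case (I). In case (II) we have $|\Phi^\eps-\Phi(r)|\lesssim\sqrt e+\delta$ on $\ess$, so the last term is $O(\delta)$ by \eqref{normal}. Then $\|\beta\|_{L^1(0,T)}\lesssim\delta$, and $\beta$ may be dropped from \eqref{main}.
\end{proof}
The proof applies with the same constants to solutions defined on a shorter time interval.

\section{Convergence for degenerate mobilities}\label{secstrong}

We now prove Theorem \ref{strong}. Let $\cK\subset\R^N_+$ be the closed $h_1$-neighbourhood of $r(\overline Q)$, with $h_1$ so small that $1/2<\hat p<2$ on $\cK$. It will be reduced once more below.

The solution that we construct stays in the interior of $\cK$. Since strong solutions are continuous, we may change the material laws outside $\cK$, for both existence and uniqueness. We replace $M$ by $\chi M+(1-\chi)\cP$, where $\chi\in C_c^\infty(\R^N_+;[0,1])$ equals one on $\cK$. We change $g$ outside $[1/2,2]$, keeping (A) and $g\in C^3$, so that $g_i'$ is a multiple of $p^{-1}$ for small $p$ and of $p^{-1/2}$ for large $p$. Now (B$'$) and (G) hold, so Section \ref{secweak} applies in case (II) with $s^0=\hat p(\rho^0)$. Note that $\rho^0$ is uniformly close to $r^0$ for small $\delta_*$, by \eqref{databound} and interpolation. Hence $\cE_0\lesssim\delta^2$.

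The function $f^\eps$ is of class $C^3$, co-finite and of Legendre type \cite[Lemma B.2]{Dru}. For such free energies, and for $\Omega$ and $M$ as here, \cite[Theorem 2.1]{BD} states the following. Let $\varrho^0\in W^{1,l}$ be bounded away from zero, and let $q^0,v^0\in W^{2-2/l}_l$ satisfy $\partial_nq^0=0$ and $v^0=0$ on $\partial\Omega$. Then a unique strong solution exists on some time interval. Its total density belongs to $C([0,t];W^{1,l})$ by the continuity equation.

Let $T_\eps\le T$ be the maximal time of existence. We have to bound the solution uniformly in $\eps$ and to keep it inside $\cK$.

\subsection{A change of variables}
In the variables $(\varrho,q)$, the matrix in front of $\partial_tq$ has an eigenvalue of order $\eps^2$, and the corresponding direction depends on the pressure. We straighten this direction. Let $\se=\cP\sv/|\cP\sv|^2$ and $\Gamma=\se\cdot g$, so that $\Gamma(1)=0$ and $\Gamma'(1)=1$. For $\rho\in\cK$, $q=\cP Df^\eps(\rho)$ and small $h_1,\eps$, we define
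\begin{gather*}
\varsigma=\Gamma^{-1}(\eps^2\,\se\cdot q)\,,\qquad\zeta=\eps^{-2}(\varsigma-1)\,,\qquad\xi=q-\eps^{-2}\cP g(\varsigma)\,,\\
W=\xi+\zeta\,\cP\sv\,,\qquad U=\xi+\eps^2\zeta\,\cP\sv=I_\eps W\,.
\end{gather*}
Here $\xi\perp\se$. The linear map $I_\eps:H\to H$ is the identity on $\se^\perp$ and multiplies $\cP\sv$ by $\eps^2$. As $W$ is a $C^3$ function of $q$ alone, it has the regularity of $q$, and $\partial_nW=0$ on $\partial\Omega$.

\begin{lemma}\label{coord}
Let $h_1$ and $\eps$ be small. The functions $\xi$ and $\zeta-\pi$ of $\rho$ are bounded in $C^2(\cK)$. A strong solution with values in $\cK$ satisfies $|\nabla W|\simeq|\nabla q|$, $|\nabla\rho|\simeq|\nabla\varrho|+|\nabla U|$ and
\begin{align}
\label{eqW}|\cA(\rho)\,\partial_tW-\Delta W|&\lesssim(|v|+|\nabla W|)\,|\nabla\rho|+|\nabla v|\,,\\
\label{eqv}|\varrho\,\partial_tv-\divv\bS(\nabla v)|&\lesssim|v|\,|\nabla v|+|\nabla W|+|\nabla\rho|+1\,.
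\end{align}
Here $\cA=\mathsf N I_\eps$, where $\mathsf N$ and $\mathsf N^{-1}$ are bounded in $C^1(\cK)$. Moreover $\mathsf T\cA\mathsf T^{-1}$ is diagonal with positive entries, for some $\mathsf T(\rho)$ with $|\mathsf T|+|\mathsf T^{-1}|\lesssim1$. All bounds are uniform in $\eps$.
\end{lemma}
\begin{proof}
We have $\Gamma(\varsigma)=\Gamma(p)+\eps^2\,\se\cdot Dk(\rho)$. Hence
\begin{align*}
\zeta-\pi&=\se\cdot Dk(\rho)\int_0^1(\Gamma^{-1})'\big(\Gamma(p)+y\,\eps^2\,\se\cdot Dk(\rho)\big)\,dy\,,\\
\xi&=\cP Dk(\rho)+(\pi-\zeta)\int_0^1\cP g'(\varsigma+y\,(p-\varsigma))\,dy\,.
\end{align*}
Thus $\varsigma$, $\zeta-\pi$, $\xi$ and $U=\xi+(\varsigma-1)\cP\sv$ are $C^2$ functions of $(\rho,\eps)$, up to $\eps=0$.

We claim that the derivative of $\rho\mapsto(\varrho,U)$ is invertible for $\eps=0$ and $\rho\in r(\overline Q)$. Let $\rho'$ lie in its kernel. Then $1^N\cdot\rho'=0$ and $D\hat p\,\rho'=0$, that is, $\sv\cdot\rho'=0$. The condition $D\xi\,\rho'=0$ now says that $\cP D^2k\,\rho'\in\R\,\cP\sv$. Hence $\rho'\cdot D^2k\,\rho'=0$, so $\rho'$ is a multiple of $\rho$, and $\rho'=0$. By compactness, the inverse of the derivative is bounded in $C^1(\cK)$ for small $h_1$ and $\eps$. We may therefore write
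\begin{align*}
d\rho=\mathsf b\,d\varrho+\mathsf B\,dU\,,\qquad dq=\mathsf C\,dW\,.
\end{align*}
Here $\mathsf C$ is the identity on $\se^\perp$ and maps $\cP\sv$ to $\cP g'(\varsigma)$. The vector $\mathsf b$, the maps $\mathsf B,\mathsf C:H\to H$ and their inverses are bounded in $C^1(\cK)$. The equations \eqref{mass} become
\begin{align*}
\mathsf B\,(\partial_t+v\cdot\nabla)U-\divv(M\mathsf C\,\nabla W)=(\varrho\,\mathsf b-\rho)\divv v\,.
\end{align*}
This gives \eqref{eqW} with $\mathsf N=(M\mathsf C)^{-1}\mathsf B$, where $M$ is regarded as a map of $H$. The bound \eqref{eqv} follows from $|\nabla\pi|\lesssim|\nabla\zeta|+|\nabla\rho|$.

Finally, $\mathsf H=\cP D^2f^\eps|_H$ is symmetric and positive definite. For $d\varrho=0$ we have $dq=\mathsf H\,d\rho$, which means that $\mathsf BI_\eps=\mathsf H^{-1}\mathsf C$. Hence
\begin{align*}
\cA=(M^{1/2}\mathsf C)^{-1}\,\big(M^{-1/2}\mathsf H^{-1}M^{-1/2}\big)\,(M^{1/2}\mathsf C)\,.
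\end{align*}
The middle factor is positive definite and is diagonalised by an orthogonal map.
\end{proof}

\subsection{Uniform bounds and continuation}
\begin{proof}[Proof of Theorem \ref{strong}]
Let $\widetilde W=W-\pi_*\cP\sv$. With time norms taken over $]0,t[$, we put
\begin{align*}
X(t)=\|\partial_tU\|_{L^2L^l}+\|\widetilde W\|_{L^2W^{2,l}}+\|\partial_tv\|_{L^2L^l}+\|v\|_{L^2W^{2,l}}\,.
\end{align*}
The exponent two in time is dictated by the layer, which has height $1/\eps$ and duration $\eps^2$. Let $h_2$ be the constant of Lemma \ref{maxreg}, and let $X_*\ge1$ be chosen later. Let $t_2\le T_\eps$ be maximal such that
\begin{align}\label{boot}
X(t)\le X_*\quad\text{and}\quad\|\rho-r\|_{L^\infty(Q_t)}\le h_2\qquad\text{for all }t<t_2\,.
\end{align}
By continuity, $t_2>0$ for small $\delta_*$. In Steps 1--3 we have $t<t_2$, and the constants are independent of $X_*$.

\emph{Step 1: Lipschitz bounds.} By Morrey's inequality, $|\nabla W(x)|$ exceeds its average over $\{x'\in\Omega:|x'-x|<R\}$ by at most $CR^{1-3/l}|\widetilde W|_{W^{2,l}}$. Since $|\nabla W|\lesssim|\nabla\psi|+|\nabla w|$, we obtain for small $R$ that
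\begin{align*}
|\nabla W|_\infty\lesssim|\nabla\psi|_\infty+R^{-3/2}|\nabla w|_2+R^{1-3/l}|\widetilde W|_{W^{2,l}}\,.
\end{align*}
The same argument applies to $\nabla v=\nabla u+\nabla V$. Let $\Lambda_1=1+|\nabla W|_\infty^2+|\nabla v|_\infty^2$. By \eqref{psi} and \eqref{final},
\begin{align*}
\int_0^t\Lambda_1\lesssim1+R^{-3}\delta^2+R^{2-6/l}X_*^2\,.
\end{align*}
We choose first $R$ and then $\delta_*$ small, depending on $X_*$. This gives $\int_0^t\Lambda_1\lesssim1$.

\emph{Step 2: first derivatives.} We differentiate the continuity equation in space. The usual $L^l$ estimate for transport equations and Step 1 give
\begin{align*}
|\nabla\varrho(t)|_l\lesssim\exp\Big(C\int_0^t|\nabla v|_\infty\Big)\Big(|\nabla\varrho^0|_l+\int_0^t|\nabla^2v|_l\Big)\lesssim1+X(t)\,.
\end{align*}
An integration by parts, using $\partial_nU=0$, gives $\frac d{dt}|\nabla U|_l^2\lesssim|\nabla^2U|_l\,|\partial_tU|_l$. The same holds for $v$, which vanishes on $\partial\Omega$. By Lemma \ref{coord},
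\begin{align}\label{first}
|\nabla\rho(t)|_l+|\nabla v(t)|_l\lesssim1+X(t)\,.
\end{align}

\emph{Step 3: maximal regularity.} The functions $\xi$ and $\zeta-\pi$ are bounded, and $\|\nabla W\|_{L^2(Q_t)}\lesssim1$ by Step 1. As $\rho\in\cK$ everywhere, the argument for \eqref{meanpressure} gives $\int_\Omega\Phi^\eps(\pi-\pi_*)\,dx=0$ with $\Phi^\eps\simeq1$. The Poincar\'e inequality then yields $\|\widetilde W\|_{L^2(Q_t)}\lesssim1$. Also $\|v\|_{L^2(Q_t)}\lesssim1$.

The number $p_*$ lies between the extrema of $\hat p(\rho^0)$, since $\rho\cdot g'(p)$ is linear in $\rho$ and decreasing in $p$. Therefore \eqref{databound} and Lemma \ref{coord} give $|\xi(0)|_{W^{2,l}}+\eps\,|\zeta(0)-\pi_*|_{W^{2,l}}\lesssim1$. The extension
\begin{align*}
W^0(t)=\xi(0)+\exp(-t/\eps^2)\,(\zeta(0)-\pi_*)\,\cP\sv
\end{align*}
of $\widetilde W(0)$ satisfies $\partial_nW^0=0$ and $\|I_\eps\partial_tW^0\|_{L^2L^l}+\|W^0\|_{L^2W^{2,l}}\lesssim1$. We apply Lemma \ref{maxreg} with $j=2$ to $\widetilde W-W^0$ and $v-v^0$. Using \eqref{eqW}, \eqref{eqv}, \eqref{first} and $|v|_\infty\lesssim|\nabla v|_\infty$, we get
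\begin{align*}
X(t)^2\lesssim1+\int_0^t\Lambda_1\,(1+X^2)\,.
\end{align*}
By Gronwall's lemma, $X\le C_1$ with $C_1$ independent of $X_*$. We choose $X_*=2C_1+1$.

\emph{Step 4: continuation.} Interpolation between \eqref{first} and the $L^2$ bounds of \eqref{main} proves \eqref{unif} on $Q_{t_2}$. For small $\delta_*$, both bounds in \eqref{boot} thus hold with half their constants. Hence $t_2=T_\eps$.

Now fix $\eps$, and let constants depend on it. Then $W$ is bounded. By \eqref{first}, the right-hand sides of \eqref{eqW} and \eqref{eqv} are bounded in $L^l(\Omega)$ by
\begin{align*}
C(1+|\nabla W|_\infty)\le\iota\,|W|_{W^{2,l}}+C(\iota,\eps)
\end{align*}
for every $\iota>0$. We apply Lemma \ref{maxreg} with $j=l$ to $W-W(0)$ and $v-v^0$, and take $\iota$ small. This bounds $W$ and $v$ in $W^{2,1}_l(Q_{T_\eps})$, and therefore also $q$. Their traces at time $T_\eps$ belong to $W^{2-2/l}_l$ and satisfy the boundary conditions. Moreover $\varrho(T_\eps)\in W^{1,l}$ is bounded away from zero. If $T_\eps<T$, the local existence theorem would extend the solution. So $T_\eps=T$, and \eqref{main} follows from Theorem \ref{weak}.
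\end{proof}

\subsection{Optimality of the rates}
\begin{proof}[Proof of Corollary \ref{sharp}]
In both theorems the estimates of Section \ref{secweak} are available.

(i) On $\ess$ we have $|\rho-r|\gtrsim|\rho\cdot\sv-1|\gtrsim\eps^2|\pi|$. Since $|\res|\lesssim\delta^2$ and $\pi^\infty$ is bounded, \eqref{main} implies that
\begin{align*}
\eps^{-2}\,\|\rho-r\|_{L^1(Q)}\gtrsim\int_0^T\inf_{y\in\R}|\pi^\infty(t)-y|_1\,dt-C\delta\,.
\end{align*}
The integral is positive.

(ii) Let $P$ solve the equation and the boundary condition in \eqref{layer} with initial value $P^0$. By continuity there are $c_0,\tau_1>0$ with $\inf_y|P(\tau)-y|_1\ge c_0$ for $\tau\le2\tau_1$. We may take $\tau_0\le\tau_1$. Up to a constant, $\hat\sigma=\eps P+O(\eps^2)$ and $\pi-\pi^\infty=\theta+\eps^{-2}\sigma$. Moreover $\eps|\theta|_1\lesssim\delta$ by \eqref{final}. For small $\delta$ and almost all $t<\tau_1\eps^2$, it follows that
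\begin{align*}
\inf_{y\in\R}|\pi(t)-\pi^\infty(t)-y|_1\ge\frac{c_0}{2\eps}\,.
\end{align*}
Integrating this inequality and its square over $]0,\tau_1\eps^2[$ gives both claims.
\end{proof}

\appendix

\section{Coercivity of the relative free energy}

\begin{lemma}\label{coercive}
Assume {\rm (A), (G)}. Let $0<h_0\le1/2$, $r\in\R^N_+$ with $r\cdot\sv=1$, $\rho\in\overline{\R^N_+}$ and $p=\hat p(\rho)$. Let $|s-1|$ be small, depending on $h_0$.
\begin{enumerate}[\rm (i)]
\item If $|p-1|\le h_0$, then, with constants independent of $h_0$,
\begin{gather*}
\varrho\simeq1\,,\qquad|\rho\cdot\sv-1|\simeq|p-1|\,,\qquad F(\rho|s)\simeq|p-s|^2\,,\\
k(\rho|r)\gtrsim|\hat x(\rho)-\hat x(r)|^2\,,\qquad|\rho-r|\lesssim|\hat x(\rho)-\hat x(r)|+|p-1|\,.
\end{gather*}
\item If $|p-1|>h_0$, then $1+p+\varrho^\gamma\lesssim F(\rho)\simeq F(\rho|s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first three relations follow from $g_i''<0$, from $\rho\cdot g'(p)=1$, and from
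\begin{align*}
F(\rho|s)=\rho\cdot\big(g(p)-g(s)-g'(p)\,(p-s)\big)\,.
\end{align*}
The fourth is Pinsker's inequality, since $k(\rho|r)=\sum_i(\rho_i/m_i)\ln(\hat x_i(\rho)/\hat x_i(r))$. The last one follows from $\rho_i=m_i\hat x_i/\sum_jm_j\hat x_jg_j'(p)$.

(ii) If $p>1+h_0$, then $\rho\cdot g'(1+h_0)\ge1$. By strict concavity,
\begin{align*}
F(\rho)\ge\rho\cdot g(1+h_0)-h_0\ge\rho\cdot\big(g(1+h_0)-h_0\,g'(1+h_0)\big)\gtrsim\varrho\gtrsim1\,.
\end{align*}
If $p<1-h_0$, then $\rho\cdot g'(1-h_0)\le1$. There is $c\in]0,1[$ with $-g_i(1-h_0)\le(1-c)\,h_0\,g_i'(1-h_0)$ for all $i$. Hence $F(\rho)\ge\rho\cdot g(1-h_0)+h_0\ge c\,h_0$. In both cases (G) gives $1+p+\varrho^\gamma\lesssim F(\rho)$. Finally, $|F(\rho|s)-F(\rho)|\lesssim|s-1|\,(1+\varrho)\lesssim|s-1|\,F(\rho)$.
\end{proof}

\section{Proof of the relative energy inequality}\label{apprel}

{\bf Test functions.} Let $\varphi\in L^\infty W^{1,l}_0$ for all $l<\infty$, with $\partial_t\varphi\in L^2L^6$ and $\divv\varphi\in L^\infty(Q)$. Then $\varphi$ is admissible in \eqref{momentum}. To see this, extend $\varphi$ by zero in space, split it by a partition of unity, translate the pieces into $\Omega$, and mollify. Along a subsequence, the divergences converge boundedly almost everywhere, and the gradients converge in $L^l(\Omega)$ boundedly for almost all $t$. The time derivatives converge in $L^2L^6$. This suffices, because $\pi\in L^1(Q)$, $\varrho v\in L^\infty L^{6/5}$ and $\varrho v\otimes v\in L^1L^{3\gamma/(3+\gamma)}$ with $3\gamma/(3+\gamma)>1$. By mollification, $u\cdot\varphi$ is admissible in the continuity equation, and Lipschitz functions are admissible in \eqref{mass}.

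\begin{proof}[Proof of Proposition \ref{relen}]
We have $e=f^\eps(\rho)-\psi\cdot\rho+\Pi$. We test \eqref{momentum} with $u$, the continuity equation with $|u|^2/2$, and \eqref{mass} with $\psi$. Together with \eqref{energy}, this gives
\begin{align*}
\cE\,\big|_0^t\le-\int_{Q_t}\Big\{&\bS(\nabla v):\nabla V+M(\rho)\nabla q:\nabla w+\varrho\,(a+(V\cdot\nabla)u)\cdot V\\
&+\pi\divv u-\partial_t\Pi+\rho\cdot D_t\psi+V\cdot\sum_i\rho_i\nabla\psi_i\Big\}\,.
\end{align*}
The limit equations, tested with $V$ and $w$, read
\begin{align*}
\int_\Omega\bS(\nabla u):\nabla V=-\int_\Omega(\varrho^\infty a+\nabla\pi^\infty)\cdot V\,,\qquad\int_\Omega M(r)\nabla\mu^\infty:\nabla w=-\int_\Omega\eta\cdot w\,.
\end{align*}
From $D^2k(r)r=0$, $r\cdot\sv=1$ and \eqref{eta} we also obtain
\begin{gather*}
\sum_ir_i\nabla\mu_i^\infty=\nabla\pi^\infty\,,\qquad D_t\psi=g'(s)\,D_t\Pi+D^2k(r)\,\eta\,,\\
\int_\Omega\pi\divv u-\partial_t\Pi\,dx=\int_\Omega\theta\,\eta\cdot\sv-D_t\Pi\,dx\,.
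\end{gather*}
We insert these identities, together with $v=V+u$, $\nabla\psi=\nabla\mu^\infty+Z$ and
\begin{align*}
M(\rho)\nabla q=M(\rho)\nabla w+(M(\rho)-M(r))\nabla\psi+M(r)\nabla\mu^\infty+M(r)Z\,.
\end{align*}
The right-hand side becomes $\int_0^t(-\cD+\cR^1+\cR^2)$ plus
\begin{align*}
\int_{Q_t}\eta\cdot\big(w-\theta\,\sv-D^2k(r)\rho\big)-(\rho\cdot g'(s)-1)\,D_t\Pi-M(r)Z:\nabla w\,.
\end{align*}
The last expression equals $\int_0^t(\cR^3+\cR^4)$.
\end{proof}

\section{Two linear parabolic estimates}

\begin{lemma}\label{heat}
Let $\Omega$ be of class $C^2$, and let $\Phi_0,d$ be positive Lipschitz functions on $\overline\Omega$. Let $\hat\sigma$ solve $\Phi_0\partial_\tau\hat\sigma=\divv(d\nabla\hat\sigma)$ with $\partial_n\hat\sigma=0$, $(\Phi_0\hat\sigma(0))_\Omega=0$ and $|\hat\sigma(0)|_{C^\alpha}\le1$. There are $\vartheta\in]0,1/2[$ and $\lambda>0$, independent of $\hat\sigma(0)$, such that
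\begin{align*}
|\hat\sigma|_\infty+\tau^{1/2-\vartheta}\,|\nabla\hat\sigma|_\infty+\tau^{1-\vartheta}\,|\partial_\tau\hat\sigma|_\infty\lesssim\exp(-\lambda\tau)\,.
\end{align*}
In particular, $\hat\sigma$ attains its initial value uniformly.
\end{lemma}
\begin{proof}
Choose $\alpha'<\alpha$ and $l>3$ with $\vartheta:=\alpha'/2-3/(2l)>0$. The operator $\Phi_0^{-1}\divv(d\nabla\,\cdot)$ with domain $\{f\in W^{2,l}:\partial_nf=0\}$ generates an analytic semigroup on $L^l$. The real interpolation space of indices $(\alpha'/2,l)$ between $L^l$ and this domain is $W^{\alpha'}_l\supset C^\alpha$; see \cite{Amann}. The operator has compact resolvent. It is self-adjoint and nonpositive in $L^2(\Phi_0\,dx)$, and its kernel consists of the constants. Hence the semigroup decays exponentially on $\{(\Phi_0f)_\Omega=0\}$, and
\begin{align*}
|\partial_\tau\hat\sigma|_l+\tau\,|\partial_\tau\hat\sigma|_{W^{2,l}}\lesssim\tau^{\alpha'/2-1}\exp(-\lambda\tau)\,.
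\end{align*}
The Gagliardo--Nirenberg inequalities give $|\partial_\tau\hat\sigma|_\infty+\tau^{1/2}|\nabla\partial_\tau\hat\sigma|_\infty\lesssim\tau^{\vartheta-1}\exp(-\lambda\tau)$. We integrate from $\tau$ to $\infty$.
\end{proof}

\begin{lemma}\label{maxreg}
Let $\Omega$ be of class $C^3$, let $\cA$ be as in Lemma \ref{coord}, and let $j\in\{2,l\}$. There is $h_2\in]0,h_1/2[$, independent of $\eps$, with the following property. Suppose that $|\rho-r|\le h_2$ in $Q_t$, where $t\le T$. Let $W,v\in W^{2,1}_l(Q_t)$ vanish at time zero, with $\partial_nW=0$ and $v=0$ on $\partial\Omega$. Then, with time norms over $]0,t[$ and uniformly in $\eps$ and $t$,
\begin{align*}
\|I_\eps\partial_tW\|_{L^jL^l}+\|W\|_{L^jW^{2,l}}&\lesssim\|\cA(\rho)\,\partial_tW-\Delta W\|_{L^jL^l}+\|W\|_{L^jL^2}\,,\\
\|\partial_tv\|_{L^jL^l}+\|v\|_{L^jW^{2,l}}&\lesssim\|\varrho\,\partial_tv-\divv\bS(\nabla v)\|_{L^jL^l}+\|v\|_{L^jL^2}\,.
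\end{align*}
\end{lemma}
\begin{proof}
The operators $1-\Delta$ with Neumann conditions and $-\divv\bS(\nabla\,\cdot)$ with Dirichlet conditions have maximal $L^jL^l$ regularity \cite{DHP}. Their semigroups decay exponentially, so this holds on the whole half-line. Rescaling time, we obtain for scalar $f$ with $f(0)=0$ and $\partial_nf=0$ that
\begin{align*}
\|\lambda\,\partial_tf\|_{L^jL^l}+\|f\|_{L^jW^{2,l}}\le C\,\|\lambda\,\partial_tf+f-\Delta f\|_{L^jL^l}\,,
\end{align*}
with $C$ independent of $\lambda>0$ and of $t$. For a constant state $\bar\rho\in\cK$ we diagonalise $\cA(\bar\rho)$ by Lemma \ref{coord}, and we use $|I_\eps y|\lesssim|\cA(\bar\rho)y|$. This gives, with a uniform $C_0$,
\begin{align}\label{frozen}
\|I_\eps\partial_tW\|_{L^jL^l}+\|W\|_{L^jW^{2,l}}\le C_0\,\|\cA(\bar\rho)\,\partial_tW+W-\Delta W\|_{L^jL^l}\,.
\end{align}
Take a finite $C^2$ partition of unity $\{\chi_i\}$ on $\overline Q$ such that $\partial_n\chi_i=0$ on $\partial\Omega$, and $r$ differs by at most $h_2$ from one of its values $\bar\rho^{\,i}$ on the support of $\chi_i$. To construct it, choose bump functions that do not depend on the normal coordinate near $\partial\Omega$, and divide by their sum. On the support of $\chi_i$,
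\begin{align*}
|(\cA(\rho)-\cA(\bar\rho^{\,i}))\,\partial_tW|\le|\mathsf N(\rho)-\mathsf N(\bar\rho^{\,i})|\,|I_\eps\partial_tW|\le C_2\,h_2\,|I_\eps\partial_tW|\,.
\end{align*}
We apply \eqref{frozen} to $\chi_iW$, and absorb this term by choosing $h_2\le1/(2C_0C_2)$. The terms containing derivatives of $\chi_i$ are bounded by $C\|W\|_{L^jW^{1,l}}$. We sum over $i$ and use $|W|_{W^{1,l}}\le\iota|W|_{W^{2,l}}+C(\iota)|W|_2$ with small $\iota$. This proves the first estimate. The second follows in the same way by freezing $\varrho$.
\end{proof}

\end{document}
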